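\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Finite monodromy of linear families of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the vector spaces $V$ of Artin--Schreier reduced polynomials, of dimension at least two, for which the family of sums $\sum_x\psi(f(x))$, $f\in V$, has finite monodromy. These are the linear systems of supersingular curves $y^p-y=f(x)$. Outside six sporadic systems, they all consist of quotients of van der Geer--van der Vlugt curves. In every degree that occurs we also classify the one-parameter families $s\mapsto\sum_x\psi(sf(x))$ with finite monodromy. The main tool is a new criterion, valid for arbitrary polynomials of degree prime to $p$: finite monodromy forces an explicit set of Grunsky coefficients of $f^{1/\deg f}$ to vanish.
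\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a finite field of characteristic $p$, $\ell\ne p$ is a prime and $\psi$ is a non-trivial additive character of $\Fp$. For a finite extension $E$ of $k$ we put $\psi_E=\psi\circ\Tr_{E/\Fp}$. Let $V\subset k[x]$ be a finite-dimensional subspace. Its \emph{degree} $d$ is the largest degree of its elements, and we always assume that $d\geq3$ and $p\nmid d$. View $V$ as an affine space, and let $U_V$ be the open set of polynomials of degree $d$. On $U_V$ there is a lisse $\ell$-adic sheaf $\FF_V$, of rank $d-1$ and pure of weight $0$ \cite[3.7]{De80}, with trace function
$$
(E;f)\mapsto-\frac1{\sqrt{\#E}}\sum_{x\in E}\psi_E(f(x)).
$$
When $V$ is the line spanned by $f$ we write $\GGG_f$ for $\FF_V$. It parametrizes the sums $\sum_x\psi_E(sf(x))$, $s\in E^\times$.

A polynomial is \emph{reduced} if all its exponents are prime to $p$. Over $\bar k$, every $\mathbb Z/p$-torsor on $\AAA^1$ has a unique equation $y^p-y=f(x)$ with $f$ reduced. Moreover, $\FF_V$ has finite arithmetic monodromy exactly when these curves are supersingular for all $f\in U_V(\bar k)$. So the spaces of reduced polynomials with finite monodromy are the linear systems of supersingular Artin--Schreier curves.

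The basic example is due to van der Geer and van der Vlugt \cite{GV92}, who met the polynomials $xR(x)$, with $R$ additive, in the study of Reed--Muller codes. Sporadic examples were found in \cite{SZ02,Zh08}. For spaces spanned by monomials, the question was settled by Katz and Tiep, using the classification of finite simple groups. We will need the following part of their work \cite[Theorems 10.2.6 and 10.3.13]{KT25}.

\begin{thm}[Katz, Tiep]\label{KT}
Let $A>B\geq1$ be coprime and prime to $p$, with $A\geq 3$, and let $\theta$ be a multiplicative character. If the local system $\FF(A,B,\theta)$ attached to the sums $t\mapsto\sum_x\theta(x)\psi_E(x^A+tx^B)$ has finite geometric monodromy, then one of the following holds.
\begin{enumerate}
\item $p>2$, $A=\frac{p^a+1}2$, $B=\frac{p^b+1}2$ and $\theta^2=\triv$.
\item $A=\frac{q^n+1}{q+1}$, $B=\frac{q^m+1}{q+1}$ and $\theta^{q+1}=\triv$, with $q>1$ a power of $p$ and $n,m$ odd.
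\item $A=p^a+1$, $B=1$ or $p^b+1$, and $\theta=\triv$.
\item $\theta=\triv$ and $(p,A,B)$ is $(2,13,3)$, $(3,5,4)$, $(3,7,2)$, $(3,7,4)$, $(5,3,2)$, $(5,7,1)$ or $(7,5,2)$.
\item $p=3$, $\theta$ has order $2$ and $(A,B)$ is $(7,5)$, $(23,1)$ or $(23,5)$.
\end{enumerate}
\end{thm}

Garc\'ia-Cort\'es and Rojas-Le\'on \cite{GR24} went beyond monomial spaces, treating $V=\langle f,x\rangle$ when $f$ is a binomial or $f=(x-\alpha)^d(x-\beta)^e$. In all these cases the Mellin transform of the family is a product of Gauss sums, so Stickelberger's theorem gives a numerical test for finiteness. For a general polynomial there is no such product formula. In this article we find a substitute for the test, and use it to classify all linear systems.

Let $\sigma(N)$ be the sum of the base $p$ digits of $N$. Suppose that $\kappa\geq 1$ divides both $p^a+1$ and $p^b+1$ for some $0\leq b<a$, and put $d=(p^a+1)/\kappa$. We define
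$$
W_{a,\kappa}=\langle\, x^j\ :\ 0\leq j\leq d,\ \sigma(\kappa j)\leq2\,\rangle .
$$
Thus $f\in W_{a,\kappa}$ means that $f(x^\kappa)$ has degree at most $p^a+1$ and is the sum of a Dembowski--Ostrom polynomial $\sum c_{ij}x^{p^i+p^j}$, an additive polynomial and a constant. We also define six \emph{sporadic} spaces, spanned by the following monomials $x^j$:
$$
\begin{array}{c|l||c|l}
(p,d)&j&(p,d)&j\\\hline
(2,13)&13,12,8,6,4,3,2,1,0&(5,3)&3,2,1,0\\
(3,5)&5,4,3,2,1,0&(5,7)&7,5,1,0\\
(3,7)&7,6,4,3,2,1,0&(7,5)&5,2,0
\end{array}
$$
The $W_{a,\kappa}$ and the sporadic spaces will be called \emph{standard spaces}, and their degrees \emph{standard degrees}.

\begin{thm}\label{main}
Let $V$ be a space of reduced polynomials, of degree $d$ and of dimension at least $2$. Then $\FF_V$ has finite (geometric or arithmetic) monodromy if and only if there are a standard space $W$ of degree $d$ and an $\alpha\in k$ such that $f(x-\alpha)\in W$ for all $f\in V$.
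\end{thm}

Theorem \ref{KT} is used only to find the two largest degrees in $V$. Once $d$ is known, a single line of $V$ already determines the answer.

\begin{thm}\label{line}
Let $W$ be a standard space of degree $d$, taken to be the sporadic one if $(p,d)$ appears in the table. Let $f$ be a reduced polynomial of degree $d$. Then $\GGG_f$ has finite monodromy if and only if $f(x-\alpha)\in W$ for some $\alpha\in k$. If $p$ is odd and $d=p^a+1$ or $\frac{p^a+1}2$, the same holds for $W=W_{a,1}$ or $W_{a,2}$ without assuming that $f$ is reduced.
\end{thm}

In particular, we obtain a converse to the theorem of van der Geer and van der Vlugt.

\begin{cor}\label{converse}
Let $f\in k[x]$ have degree $p^a+1$, with $a\geq1$, and assume that $f$ is reduced if $p=2$. The curve $y^Q-y=f(x)$ is supersingular for every power $Q>1$ of $p$ if and only if $\sigma(j)\leq2$ for every exponent $j$ of $f$.
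\end{cor}

Theorem \ref{main} also determines which of the corresponding trace codes have a bounded number of weights (Corollary \ref{codes}). We do not classify lines of non-standard degree, although Theorem \ref{grunsky} constrains them. Nor do we classify spaces of non-reduced polynomials, which include some of those in \cite{GR24}.

Section 2 contains general facts and the reduction to standard degrees. In Section 3 we prove the criterion, Theorem \ref{grunsky}. Its proof starts with a Mellin transform, as in \cite{KRT20,GR24}, and bounds the weights of cycles in a finite graph, an idea familiar from \cite{HX01,Bl12}. The new step is Lemma \ref{orth}: finite monodromy produces a norm for which the powers of $f^{-1/d}$ are orthogonal, so that no cancellation can occur between the coefficients of $f$. The expansion of $f^{1/d}$ at infinity has recently been used by Wan \cite{Wa26} to bound valuations of exponential sums when $p$ is large compared with $d$. Section 4 makes the criterion explicit, and Section 5 completes the proofs.

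\section{Linear families of exponential sums}

\begin{prop}\label{equiv}
Consider the following conditions on a space $V$ of degree $d$.
\begin{enumerate}
\item $\FF_V$ has finite arithmetic monodromy.
\item All the Frobenius traces of $\FF_V$ are algebraic integers.
\item The curve $y^p-y=f(x)$ is supersingular for every $f\in U_V(\bar k)$.
\item $\FF_V$ has finite geometric monodromy.
\end{enumerate}
The first three are equivalent and imply the fourth. If $d$ divides $p^a+1$ for some $a$, all four are equivalent.
\end{prop}

\begin{proof}
The first assertion is well known, cf.\ \cite[Proposition 2.1]{KRT20}. Clearly (1) implies (2) and (4). By purity and Kronecker's theorem, (2) says that all Frobenius eigenvalues are roots of unity, which is (3). These roots of unity have bounded degree over $\mathbb Q$, hence bounded order, and Frobenius is semisimple on the cohomology of a curve. By Chebotarev's theorem the arithmetic monodromy group then has finite exponent, so it is finite.

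Assume (4) and $d\mid p^a+1$. It suffices to find an element of degree one in $\pi_1(U_V)$ which acts with finite order. Let $f\in V$ be monic of degree $d$. The polynomials $\lambda^df(x/\lambda)$ define a lisse sheaf on the $\lambda$-line, whose restriction to $\Gm$ is the pull-back of $\FF_V$ by $\lambda\mapsto\lambda^df$. At $\lambda=0$ we get $x^d$. The curve $y^p-y=x^d$ is a quotient of the supersingular curve $y^p-y=x^{p^a+1}$, so Frobenius at $\lambda=0$ has finite order. We conclude because $\pi_1(\Gm)\to\pi_1(\AAA^1)$ is surjective.
\end{proof}

Every standard degree divides some $p^a+1$. We will say that $f$ is an \emph{FM-polynomial} if $\GGG_f$ has finite arithmetic monodromy. This property is invariant under translations of $x$.

\begin{prop}\label{suff}
If $W$ is a standard space, then $\FF_W$ has finite arithmetic monodromy.
\end{prop}

\begin{proof}
Replacing a term $c^px^{pj}$ of $f$ by $cx^j$, or removing the constant term, does not change the curve $y^p-y=f(x)$ over $\bar k$. In this way an element of degree $p^a+1$ of $W_{a,1}$ becomes $xR(x)+cx$ with $R$ additive, and a translation removes $cx$. So its curve is supersingular by \cite{GV92}. If $f\in W_{a,\kappa}$, then $f(x^\kappa)\in W_{a,1}$, and the curve of $f(x^\kappa)$ covers that of $f$. The sporadic spaces reduce to the monomial spaces with exponents $\{13,3,1\}$, $\{5,4,2,1\}$, $\{7,4,2,1\}$, $\{3,2,1\}$, $\{7,1\}$ and $\{5,2\}$. These have finite monodromy by \cite[Theorems 10.2.6, 10.3.13 and 11.2.3]{KT25}; see also \cite{SZ02,Zh08}.
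\end{proof}

The next result uses a degeneration of the same kind as \cite[Proposition 3]{GR24}.

\begin{prop}\label{degree}
Let $V$ be a space of reduced polynomials of dimension at least $2$, and let $d>e$ be the two largest degrees of its elements. Suppose that $\FF_V$ has finite geometric monodromy. Then $d$ is a standard degree. Moreover, $e<d-1$ unless $(p,d)=(3,5)$ or $(5,3)$, and $e\leq 3$ if $(p,d)=(2,13)$.
\end{prop}

\begin{proof}
Choose monic $f,g\in V$ of degrees $d$ and $e$. The polynomials $\lambda^df(x/\lambda)+t\lambda^eg(x/\lambda)$ define a lisse sheaf on $\AAA^2$. Over $\lambda\neq0$ it is a pull-back of $\FF_V$. Hence it has finite geometric monodromy on $\AAA^2$, and therefore on the line $\lambda=0$, where it is the sheaf attached to $x^d+tx^e$. Write $(d,e)=(hA,hB)$ with $A,B$ coprime. This last sheaf is geometrically the direct sum of the $\FF(A,B,\theta)$ with $\theta^h=\triv$, so all of them have finite monodromy.

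Suppose that $A\geq3$. Theorem \ref{KT}, applied with $\theta=\triv$, shows that $(p,A,B)$ is not one of the triples in (5). Now apply it with $\theta$ of order $h$. In case (1) we have $h\mid2$, and $d=(p^a+1)/\kappa$ with $\kappa=2/h$. In case (2) we have $h\mid q+1$, and $d=(q^n+1)/\kappa$ with $\kappa=(q+1)/h$. In cases (3) and (4) we have $h=1$. So $d$ is standard. If $e=d-1$ or $d=13$ then $h=1$, and the assertions on $e$ are read from the list.

Suppose that $A=2$. Then $p$ is odd and $h\geq2$. For $\theta$ of order $h$, the sheaf $\FF(2,1,\theta)$ is the Fourier transform of $\LL_\theta\otimes\LL_{\psi(x^2)}$. It is lisse of rank $2$ on $\AAA^1$ and geometrically irreducible. By stationary phase \cite{La87}, its local monodromy at infinity is $\LL_{\bar\theta}\oplus(\LL_\theta\otimes\LL_{\psi(-t^2/4)})$. So its projective monodromy group has an element of order $p\cdot\mathrm{ord}(\theta^2)$. This finite subgroup of $\mathrm{PGL}_2$ is not cyclic, and it has no quotient of order $2$ because the base is $\AAA^1$. It is therefore $A_4$ or $A_5$, whose elements have order at most $5$. Hence $h=2$ and $p\in\{3,5\}$. By Schur's lemma, some power of each Frobenius is a scalar. For $p=5$ this fails at $t=0$, where the eigenvalues come from the two quartic Gauss sums, which have different valuations. So $p=3$ and $(d,e)=(3+1,2)$.
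\end{proof}

\section{Criterion for finite monodromy for an arbitrary polynomial}

In this section $f\in k[x]$ is any monic polynomial, reduced or not, whose degree $d$ satisfies
$$
\kappa d=p^a+1
$$
for some integers $a,\kappa\geq1$. For $0<u<d$ we put $S(u)=\sigma(\kappa u-1)$.

\begin{rmk}
For FM-polynomials this is no restriction on $d$. The degeneration in the proof of Proposition \ref{equiv} shows that all Gauss sums of non-trivial characters of order dividing $d$ are pure, so $-1$ is a power of $p$ modulo $d$ by \cite{Ev81}. We will not need this fact.
\end{rmk}

Let $K=k((1/x))$, and let $z=x+O(1)\in K$ be the $d$-th root of $f$ with leading term $x$. Since $K=k[x]\oplus z^{-1}k[[z^{-1}]]$, for each $m\geq1$ we can write uniquely
$$
z^m=\Phi_m(x)+\sum_{i\geq1}\gamma_{m,i}(f)\,z^{-i},\qquad\Phi_m\in k[x].
$$
Up to normalization, these are the Faber polynomials and the Grunsky coefficients of the theory of univalent functions \cite[Chapter 3]{Po75}.

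\begin{lemma}\label{faber}
\begin{enumerate}
\item We have $i\gamma_{m,i}(f)=m\gamma_{i,m}(f)$.
\item Let $g$ be monic of degree $d$, and suppose that $f-g$ has leading term $cx^j$. If $m+i=d-j$, then $\gamma_{m,i}(f)-\gamma_{m,i}(g)=mc/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\Phi_m\,d\Phi_i$ has no residue at infinity, and its coefficient of $dz/z$ is $m\gamma_{i,m}-i\gamma_{m,i}$.

(2) Let $z_1=g^{1/d}$. Then $z/z_1=1+(c/d)x^{-m-i}+\cdots$. Hence $z^m-z_1^m=(mc/d)x^{-i}+O(x^{-i-1})$, while $z^{-l}-z_1^{-l}=O(x^{-i-1})$ for all $l\geq1$.
\end{proof}

\begin{thm}\label{grunsky}
Let $f$ be an FM-polynomial, and let $0<m,i<d$ be prime to $p$. Then
$$
S(m)+S(i)\leq a(p-1)-3\quad\Longrightarrow\quad\gamma_{m,i}(f)=0.
$$
\end{thm}

From now until the end of the proof, $f$ is an FM-polynomial. Consider the finite $k$-vector space
$$
H=K\big/\big(k[x]+z^{-d}k[[z^{-1}]]\big).
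$$
Both $\{z^{-u}\}_{0<u<d}$ and $\{x^{-u}\}_{0<u<d}$ are bases of $H$. For a digit $0\leq c\leq p-1$, the map $y\mapsto f^cy^p$ preserves $k[x]$ and $z^{-d}k[[z^{-1}]]$, so it induces a semilinear operator $P_c$ on $H$. For a word $w=(c_1,\ldots,c_n)$ of digits we put
$$
P_w=P_{c_n}\circ\cdots\circ P_{c_1},\qquad\Delta(w)=\sum_{t=1}^n(p-1-2c_t).
$$
Then $P_w(y)=f^Ny^{p^n}$, where $N=\sum_tc_tp^{n-t}$.

\begin{lemma}\label{nilp}
If $\Delta(w)>0$, then $P_w$ is nilpotent.
\end{lemma}

\begin{proof}
Repeating $w$, we may assume that $Q=p^n\geq d$ and that $E=\mathbb F_Q$ contains $k$, so that $P_w$ is $k$-linear. If $N=0$ then $P_w=0$. Otherwise $0<N<Q-1$, and
$$
\rho=\frac n2-\frac{\sigma(N)}{p-1}>0 .
$$
Fix a $p$-adic valuation $v$ of $\bar{\mathbb Q}$ with $v(p)=1$. Let $\chi$ be the $N$-th power of the corresponding Teichm\"uller character of $E$, and let $\chi_r$ be its norm lift to the extension $E_r$ of degree $r$. We have
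$$
\sum_{s\in E_r^\times}\bar\chi_r(s)\sum_{x\in E_r}\psi_{E_r}(sf(x))=G(\bar\chi_r)\sum_{x\in E_r}\chi_r(f(x)).
$$
By Proposition \ref{equiv}, the left side has valuation at least $rn/2$. By Stickelberger's theorem, the Gauss sum $G(\bar\chi_r)$ has valuation $r\sigma(N)/(p-1)$. So $\sum_x\chi_r(f(x))$ has valuation at least $r\rho$ for all $r$. It follows that all reciprocal zeros and poles of the rational function $L(\AAA^1_E,\chi(f),T)$ have valuation at least $\rho$. Hence this $L$-function reduces to $1$ in $E[[T]]$.

On the other hand, Dwork's trace formula \cite{Dw60} modulo $p$ (see also \cite{An00}) gives for this reduction
$$
\prod_{x\in|\AAA^1_E|}\big(1-\mathrm{Nm}_{E(x)/E}(f(x))^N\,T^{\deg x}\big)^{-1}=\det(1-TM),
$$
where $M_{u,l}$ is the coefficient of $x^{Qu-l}$ in $f^N$, for $u,l\geq1$. Since $\deg f^N<(Q-1)d$, we have $M_{u,l}=0$ when $u\geq d$ and $l\leq u$. So the determinant is that of the block $0<u,l<d$. This block is the matrix of $P_w$ in the basis $\{x^{-u}\}$, and it is therefore nilpotent.
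\end{proof}

For $y\in H$ we define
$$
\eta(y)=\sup\{\Delta(w)\ :\ P_wy\neq0\},
$$
where the empty word is allowed and $\eta(0)=-\infty$. For $y\neq 0$ this is an integer. Indeed, suppose that $P_wy\neq0$, and that two of the successive images of $y$ under the letters of $w$ coincide. The subword between them fixes a non-zero vector, so it has $\Delta\leq0$ by Lemma \ref{nilp}. Deleting it does not change $P_wy$ and does not decrease $\Delta(w)$. So the supremum may be taken over words of length less than $\#H$.

It follows from the definition that, for $\mu\in k^\times$,
\begin{equation}\label{eta}
\eta(y_1+y_2)\leq\max(\eta(y_1),\eta(y_2)),\qquad\eta(\mu y)=\eta(y),\qquad\eta(P_wy)\leq\eta(y)-\Delta(w).
\end{equation}

For $0<u<d$ write $pu=c(u)d+u'$ with $0<u'<d$. The map $u\mapsto u'$ is a permutation, and $c(u),c(u'),c(u''),\ldots$ are the base $p$ digits of $u/d$. Since $p^au=(\kappa u-1)d+(d-u)$, the $a$-th iterate of $u$ is $d-u$, and $S(u)$ is the sum of the first $a$ of these digits. As $c(d-u)=p-1-c(u)$, we get
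\begin{equation}\label{S}
S(u')=S(u)+p-1-2c(u),\qquad S(u)+S(d-u)=a(p-1).
\end{equation}

\begin{lemma}\label{orth}
\begin{enumerate}
\item The function $\epsilon(u)=\eta(z^{-u})+S(u)$ satisfies $\epsilon(u)=\epsilon(u')=\epsilon(d-u)$.
\item If $y=\sum_{0<u<d}y_uz^{-u}$ is non-zero, then $\eta(y)=\max\{\eta(z^{-u}):y_u\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $P_{c(u)}z^{-u}=z^{-u'}$, so (\ref{eta}) and (\ref{S}) give $\epsilon(u')\leq\epsilon(u)$. Since $u\mapsto u'$ is a permutation, $\epsilon$ is constant on its cycles. The cycle of $u$ contains $d-u$.

(2) Let $u$ be the least index with $y_u\neq0$, and let $w$ consist of the first $2a$ digits of $u/d$. Then $\Delta(w)=0$ and $Nd=(p^{2a}-1)u$, so
$$
P_wz^{-l}=z^{-u-p^{2a}(l-u)}.
$$
This vanishes in $H$ for every $l>u$. Hence $P_wy$ is a non-zero multiple of $z^{-u}$, and (\ref{eta}) gives $\eta(z^{-u})\leq\eta(y)$. Then also $\eta(y-y_uz^{-u})\leq\eta(y)$. By induction on the number of terms, $\eta(z^{-l})\leq\eta(y)$ whenever $y_l\neq0$. The opposite inequality is part of (\ref{eta}).
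\end{proof}

\begin{proof}[Proof of Theorem \ref{grunsky}]
Choose $u$ with $u'=d-m$. Then $c(u)<p-1$, since otherwise $m=p(d-u)$. So $c(u)+1$ is a digit, and $P_{c(u)+1}z^{-u}=z^m$. By (\ref{eta}), (\ref{S}) and Lemma \ref{orth}(1),
$$
\eta(z^m)\leq\epsilon(u)-S(u')+2=\epsilon(m)+S(m)-a(p-1)+2.
$$
Suppose that $\gamma_{m,i}(f)\neq0$. This is the coefficient of $z^{-i}$ in the class of $z^m$ in $H$, so Lemma \ref{orth}(2) gives
$$
\epsilon(i)-S(i)\leq\epsilon(m)+S(m)-a(p-1)+2.
$$
By Lemma \ref{faber}(1) we also have $\gamma_{i,m}(f)\neq0$, so the same inequality holds with $m$ and $i$ exchanged. Adding the two, the values of $\epsilon$ cancel and we obtain $S(m)+S(i)\geq a(p-1)-2$.
\end{proof}

We say that an integer $0<j<d$ is a \emph{forbidden exponent} if $d-j=m+i$ for some positive $m,i$ prime to $p$ with $S(m)+S(i)\leq a(p-1)-3$. Theorem \ref{grunsky} and Lemma \ref{faber}(2) give the form of the criterion that we will use.

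\begin{cor}\label{compare}
If $f$ and $g$ are distinct monic FM-polynomials of degree $d$, then $\deg(f-g)$ is not a forbidden exponent.
\end{cor}

\section{Forbidden exponents in standard degrees}

Given $0<j\leq d-2$, put $J=\kappa j$ and $C=p^a-1-J$, so that $\sigma(C)=a(p-1)-\sigma(J)$. Taking $X=\kappa i-1$ and $Y=\kappa m-1$, we see that $j$ is forbidden if $C=X+Y$ with $X,Y\geq0$ and
\begin{equation}\label{witness}
X\equiv-1\pmod\kappa,\qquad X,Y\not\equiv-1\pmod p,\qquad\sigma(X)+\sigma(Y)\leq a(p-1)-3.
\end{equation}
If $\sigma(J)\geq3$, the last condition holds whenever $X<p^a$ can be added to $J$ without carries. If moreover $p\nmid J$, the middle condition then holds too. The digit in position $t$ of an integer is the coefficient of $p^t$.

\begin{lemma}\label{small}
Let $\kappa\leq2$, $j\leq d-2$ and $\sigma(\kappa j)\geq3$, and assume that $j$ is odd if $p=2$. Then $j$ is forbidden.
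\end{lemma}

\begin{proof}
For $\kappa=1$, take $X=0$ if $p\nmid j$ and $X=1$ if $p\mid j$. For $\kappa=2$, the prime $p$ is odd and $C>0$. Take $X=p^t$, where $t$ is the lowest position in which $C$ has a non-zero digit.
\end{proof}

\begin{lemma}\label{large}
Let $\kappa\geq3$ divide $q+1$, where $q=p^b$, and let $p^a=q^n$ with $n\geq3$ odd. Then $j$ is forbidden in each of the following cases.
\begin{enumerate}
\item $2\leq d-j<p$.
\item $j\leq d-2$, $p\nmid j$, $\sigma(\kappa j)\geq3$, and either $n\geq5$ or $q\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=b(p-1)$, so that $a(p-1)\geq3\beta$. An integer less than $q$ whose last digit is not $p-1$ has digit sum at most $\beta-1$.

(1) Here $p\geq3$. Take $i=1$ and $m=d-j-1\leq p-2$. Then $X\leq q$ and $Y<(p-1)q$. Hence $\sigma(X)+\sigma(Y)\leq(\beta-1)+(\beta-1+p-2)\leq3\beta-3$.

(2) Suppose first that $C<q$. We can choose $i\in\{1,2\}$ so that $i$ and $m=d-j-i$ are positive and prime to $p$; note that $d-j$ is even if $p=2$. Then $X,Y<q$, and $\sigma(X)+\sigma(Y)\leq2\beta-2\leq3\beta-3$.

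Assume now that $C\geq q$. For odd $t$, the choice $X=q^t$ satisfies (\ref{witness}) provided that
\begin{equation}\label{power}
J+q^t<p^a\qquad\text{and}\qquad\sigma(J+q^t)\geq4 .
\end{equation}
So we may assume that $\sigma(J+q)\leq3$. Since $\sigma(J)\geq3$, adding $q$ to $J$ produces a carry. Thus there is $\tau$, with $b<\tau<a$, such that the digits of $J$ in positions $b,\ldots,\tau-1$ equal $p-1$, while the digit in position $\tau$ is smaller. The digits of $J$ outside positions $b,\ldots,\tau-1$ add up to $\sigma(J+q)-1\leq2$, and the last digit is non-zero. Therefore
$$
J=1+(p^\tau-q)+R,
$$
where $R$ is $0$ or a power of $p$, and the three terms are added without carries.

\medskip
{\bf Case $n\geq5$.} We check (\ref{power}) for $t=3$. It is clear if the digit of $J$ in position $3b$ is less than $p-1$. If $\tau>3b$, then $J+q^3=1+(q^3-q)+p^\tau+R$ without carries, so (\ref{power}) holds. The remaining possibility is $p=2$, $R=q^3$ and $\tau<3b$. Then $J+q^3=1+(2^\tau-q)+2q^3<q^5$ has digit sum $\tau-b+2$. This is at least $4$ unless $J=1+q+q^3$, which is congruent to $-1$ modulo $\kappa$, contrary to $J=\kappa j$.

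\medskip
{\bf Case $n=3$.} Since $q\geq5$, we have $b\geq3$ if $p=2$ and $b\geq2$ if $p=3$. Write $J=J_0+J_1q+J_2q^2$ in base $q$, and let $r=\max(\tau-2b,0)\leq b-1$. We take
$$
X=\xi+(q-\xi)q^2\equiv-1\pmod{q+1},\qquad0<\xi<q.
$$
It can be added to $J$ without carries if $\xi$ can be added to $J_0$ without carries and each digit of $J_2$ is at most the corresponding digit of $\xi-1$. The following choices have both properties.
\begin{itemize}
\item $p$ odd and $R=p^{3b-1}$. Here $J_0=1$ and $J_2=p^{b-1}+p^r-1$. Take $\xi=p^{b-1}+p^r$. The digits of $\xi+1$ are at most $2$ if $b\geq2$, and $\xi+1=3<p$ if $b=1$.
\item $p=2$ and $R=2^{3b-1}$. Here $J_0=1$ and $J_2=2^{b-1}+2^r-1$, with $r\leq b-2$ because the digit in position $\tau$ is $0$. Take $\xi=2^{b-1}+2^{b-2}$.
\item $p=2$ and $R=2^{b-1}$. Here $J_0=1+2^{b-1}$ and $J_2=2^r-1$. We have $r\leq b-2$, since otherwise $J=1+q^3/2-q+q/2\equiv1\pmod\kappa$. Take $\xi=2^{b-2}$.
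\item In all other cases $J_2<p^{b-1}$, and the digit of $J_0$ in position $b-1$ is less than $p-1$. Take $\xi=p^{b-1}$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{sporadic}
The exponents $j$ in the following table are forbidden.
$$
\begin{array}{c|c|l|l|l}
(p,d)&(a,\kappa)&\text{values of }S&j&(m,i)\\\hline
(2,13)&(6,5)&S(1)=1,\ S(5)=S(7)=2&11,7,5&(1,1),(1,5),(1,7)\\
(3,7)&(3,4)&S(1)=1&5&(1,1)\\
(5,7)&(3,18)&S(1)=S(3)=5,\ S(2)=3&4,3,2&(1,2),(2,2),(2,3)\\
(7,5)&(2,10)&S(1)=3,\ S(3)=5&3,1&(1,1),(1,3)
\end{array}
$$
\end{lemma}

\begin{proof}
The bound $a(p-1)-3$ equals $3,3,9,9$ respectively, and the last column gives the required decompositions of $d-j$.
\end{proof}

\section{Finite monodromy results}

For a monic polynomial $f=\sum_jf_jx^j$ of degree $d$, put
$$
\alpha(f)=f_9^{1/4}\quad\text{if }(p,d)=(2,13),\qquad\alpha(f)=f_{d-1}/d\quad\text{otherwise}.
$$

\begin{proof}[Proof of Theorem \ref{line}]
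The condition is sufficient by Proposition \ref{suff}. Conversely, let $\GGG_f$ have finite monodromy. We may assume that $f$ is monic, and it is an FM-polynomial by Proposition \ref{equiv}. We will prove more precisely that
\begin{equation}\label{precise}
f(x-\alpha)\in W\qquad\text{for }\alpha=\alpha(f).
\end{equation}
If $(p,d)$ is $(2,3)$, or if $W$ is the sporadic space for $(3,5)$ or $(5,3)$, then $W$ contains all polynomials of degree at most $d$ and there is nothing to prove.

Suppose that $(p,d)=(2,13)$, and let $g=x^{13}+\alpha^4x^9+\alpha^8x^5+f_3x^3+f_1x$. The exponents of $g-(x+\alpha)^{13}$ lie in $\{12,8,4,3,1,0\}$, and the translates of the corresponding monomials lie in $W$. So $g(x-\alpha)\in W$, and $g$ is an FM-polynomial. Since $f$ is reduced, the exponents of $f-g$ lie in $\{11,7,5\}$. By Corollary \ref{compare} and Lemma \ref{sporadic}, $f=g$.

In the remaining cases $F=f(x-\alpha)$ is an FM-polynomial with no term in $x^{d-1}$. Let $g$ be the sum of those terms of $F$ which lie in $W$. It is a monic FM-polynomial by Proposition \ref{suff}. Suppose that $F\neq g$, and let $j=\deg(F-g)$. Then $j\leq d-2$ and $x^j\notin W$. We show that $j$ is forbidden, contradicting Corollary \ref{compare}.

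If $W$ is sporadic, this is Lemma \ref{sporadic}. If $W=W_{a,\kappa}$ with $\kappa\leq2$, it is Lemma \ref{small}. In this case reducedness is needed only for $p=2$, where it gives $\alpha=0$ and $j$ odd. This also proves the last assertion of the theorem.

Finally, let $W=W_{a,\kappa}$ with $\kappa\geq3$. Let $q$ be the least power of $p$ which is congruent to $-1$ modulo $\kappa$. Then $p^a=q^n$ with $n\geq3$ odd. If $n=3$ and $q\leq4$, then $(p,d)$ is $(2,3)$, $(3,7)$ or $(2,13)$, which have already been treated. So Lemma \ref{large}(2) applies once we know that $p\nmid j$, and for this it is enough to prove that $\alpha=0$.

Suppose that $\alpha\neq0$. Since $f$ is reduced, $p\nmid d-1$, so the remainder $r$ of $d$ modulo $p$ satisfies $2\leq r<p$. Note that $d\geq q^2-q+1>p$. The coefficient of $x^{d-r}$ is $0$ in $f$, and it is $\binom dr\alpha^r=\alpha^r$ in $(x+\alpha)^d$. These two monic FM-polynomials have the same coefficient of $x^{d-1}$, so the degree of their difference lies between $d-r$ and $d-2$. This contradicts Corollary \ref{compare} and Lemma \ref{large}(1).
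\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
Over $\bar k$, the Jacobian of $y^Q-y=f(x)$ is isogenous to the product of the Jacobians of the curves $y^p-y=sf(x)$, for $s\in\mathbb F_Q^\times/\Fp^\times$. So all these curves are supersingular if and only if $f$ is an FM-polynomial. Now apply Theorem \ref{line}, noting that $W_{a,1}$ is stable under translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $W$ and $\alpha$ exist, then $\FF_V$ is a pull-back of $\FF_W$, so it has finite arithmetic monodromy by Proposition \ref{suff}.

Conversely, let $\FF_V$ have finite geometric monodromy. By Proposition \ref{degree}, $d$ is standard. Choose $W$ as in Theorem \ref{line}. If $(p,d)=(3,5)$ or $(5,3)$, then $V\subset W$ trivially. Otherwise, again by Proposition \ref{degree}, two monic elements of $V$ of degree $d$ differ by a polynomial of degree less than $d-1$, and of degree at most $3$ if $(p,d)=(2,13)$. So $\alpha(f)$ takes the same value $\alpha$ on all these elements $f$. Each $\GGG_f$ is a restriction of $\FF_V$, so it has finite monodromy, and $f(x-\alpha)\in W$ by (\ref{precise}). Since these elements span $V$, the theorem follows.
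\end{proof}

\begin{rmk}
The translation cannot be omitted. For $p=2$ and any $\alpha$, the reduced space $\langle x^{13}+\alpha^4x^9+\alpha^8x^5,\,x^3,\,x\rangle$ has finite monodromy.
\end{rmk}

We end with the application to codes. For a finite extension $E$ of $k$, let $C_V(E)$ be the $p$-ary code formed by the words $(\Tr_{E/\Fp}f(x))_{x\in E}$, for $f\in V\otimes_kE$.

\begin{cor}\label{codes}
Let $V$ be a space of reduced polynomials of dimension at least $2$. The number of distinct weights of $C_V(E)$ is bounded independently of $E$ if and only if a translate of $V$ lies in a standard space of the same degree.
\end{cor}

\begin{proof}
The word attached to $f$ has weight
$$
\frac{p-1}p\,\#E-\frac1p\sum_{c\in\Fp^\times}\sum_{x\in E}\psi_E(cf(x)).
$$
Suppose that a translate of $V$ lies in a standard space. Then the curve $y^p-y=f(x)$ is supersingular or rational for every non-zero $f\in V\otimes E$. For $\deg f=d$ this is Proposition \ref{suff}. The same proof works in smaller degree, since the reduced forms of the elements of smaller degree in a sporadic space lie in $W_{1,1}$. So each inner sum, divided by $\sqrt{\#E}$, is a sum of fewer than $d$ roots of unity of bounded order, and the number of weights is bounded.

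Conversely, suppose that there are always at most $M$ weights. Then the trace function of $\bigoplus_{c\in\Fp^\times}[c]^*\FF_V$ takes at most $M$ values on each $U_V(E)$. By Deligne's equidistribution theorem \cite[3.5.3]{De80}, along a suitable sequence of fields $E$ these traces become distributed as the trace on a maximal compact subgroup of the geometric monodromy group. So the trace takes finitely many values on this compact group, which must then be finite. Hence $\FF_V$ has finite geometric monodromy, and Theorem \ref{main} applies.
\end{proof}

\end{document}
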